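# Symbolic dynamics for the GOY and Sabra shell models: chaos uniform in the viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the untruncated GOY and Sabra shell models of turbulence are chaotic at every sufficiently small viscosity, for an open set of constant real forces on the first eleven shells. The topological entropy is bounded below by a positive constant independent of the viscosity. The result covers the standard parameter values and all other three-dimensional ones outside an explicit algebraic curve. The proof is geometric. It rests on the fact that one strongly forced shell disconnects the shells below it from those above it.

## 1. Introduction

This work has two aims. The first is to prove that the deterministic GOY and Sabra shell models are chaotic. The second is to show that, for a fixed force, the chaos neither disappears nor slows down as the viscosity tends to zero.

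Let $\lambda>1$, $k_n=\lambda^n$, $0<\varepsilon<1$ and $\varepsilon'=1-\varepsilon$. The unknowns are complex numbers $u_n(t)$, $n\ge1$, with $u_0=u_{-1}=0$. The GOY model of Gledzer, Ohkitani and Yamada [G, YO] is
$$
u_n'=i\big(k_n\bar u_{n+1}\bar u_{n+2}-\varepsilon k_{n-1}\bar u_{n-1}\bar u_{n+1}-\varepsilon'k_{n-2}\bar u_{n-2}\bar u_{n-1}\big)-\nu k_n^2u_n+f_n, \tag{1}
$$
and the Sabra model of L'vov et al. [L] is
$$
u_n'=i\big(k_n\bar u_{n+1}u_{n+2}-\varepsilon k_{n-1}\bar u_{n-1}u_{n+1}+\varepsilon'k_{n-2}u_{n-2}u_{n-1}\big)-\nu k_n^2u_n+f_n. \tag{2}
$$
They were introduced to imitate the energy cascade in the Navier–Stokes equations, see [B]. The range $0<\varepsilon<1$ is called three-dimensional, and the standard values are $\lambda=2$, $\varepsilon=1/2$.

For real $v,g$, the substitutions $(u,f)=-i(v,g)$ in (1) and $(u,f)=i(v,g)$ in (2) give the same system
$$
v_n'=k_nv_{n+1}v_{n+2}-\varepsilon k_{n-1}v_{n-1}v_{n+1}-\varepsilon'k_{n-2}v_{n-2}v_{n-1}-\nu k_n^2v_n+g_n. \tag{3}
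$$

Our result involves a rational function $\Delta(\lambda,\varepsilon)$, given in (A.2). It is positive at the standard values, so its zeros lie on an algebraic curve.

**Theorem 1.** *Assume $\Delta(\lambda,\varepsilon)\neq0$. There exist a nonempty open set $\mathcal G\subset\mathbb R^{11}$, constants $\nu_0,T_0,c_0>0$ and disjoint compact sets $S_0,S_1\subset\mathbb R^3$ with the following property. For every $g\in\mathcal G$, extended by $g_n=0$ for $n>11$, and every $\nu\in(0,\nu_0]$, system (3) has a compact invariant set $\mathcal A\subset\ell^2$ such that:*

1. *For every $s\in\{0,1\}^{\mathbb Z}$ there are a full trajectory in $\mathcal A$ and times $t_j$ with $c_0\le t_{j+1}-t_j\le T_0$ and $(v_4,v_5,v_6)(t_j)\in S_{s_j}$. If $s$ is periodic, the trajectory can be chosen periodic.*
2. *The topological entropy of the semiflow on $\mathcal A$ is at least $(\log 2)/T_0$.*
3. *For every $n\ge1$ the set $\mathcal A$ contains at least $c_02^n/n$ geometrically different periodic orbits of period at most $nT_0$.*

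*The same holds, with the same constants, for every Galerkin truncation of (3) to $N\ge11$ shells.*

Bounded full trajectories belong to the global attractor. Hence, for the corresponding fixed forces, the global attractors of (1) and (2) satisfy
$$
\inf_{0<\nu\le\nu_0}h_{\rm top}>0 .
$$

The following is known about these models and about related systems.

- Chaos in shell models with a constant force has been observed numerically since the work of Yamada and Ohkitani [YO], see also [BLLP, B].
- Constantin, Levant and Titi proved well-posedness in $\ell^2$ and the existence of a finite-dimensional global attractor [CLT1]. They obtained lower bounds for its dimension from unstable steady states [CLT2]. Such bounds do not imply positive entropy.
- Bedrossian, Blumenthal and Punshon-Smith [BBP] proved that the top Lyapunov exponent is positive for a class of finite-dimensional bilinear systems at small damping. Their method needs random forcing.
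- Deterministic chaos has been proved with computer assistance by Wilczak and Zgliczyński for the Kuramoto–Sivashinsky equation at $\nu=0.1212$ [WZ1, WZ2]. Cadiot [C] proved it for the two-dimensional Navier–Stokes equations with Kolmogorov forcing at $\nu=0.038$. These results concern one viscosity and its small perturbations.

We know of no earlier proof of positive entropy for (1) or (2) with a constant force, even at a single viscosity.

The obstacle to a uniform result is that the number of shells not dominated by damping may grow like $\log(1/\nu)$. We let the force remove them. A force on the ninth shell sustains $v_9\sim1/\nu$. This large mode holds $v_7,v_8,v_{10},v_{11}$ at size $O(\nu)$, and at that size viscosity controls all higher shells. The first six shells then follow their *inviscid* Galerkin truncation up to an error $O(\nu)$. Inside this truncation we find a small perturbation of the Michelson system, which has a horseshoe. That horseshoe, taken from [W], is the only computer-assisted ingredient.

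The theorem has limits. The set $\mathcal A$ is not an attractor, and most of its energy sits in the ninth shell. We prove nothing about typical trajectories or about forcing of a single shell. We also do not obtain the growth of order $\nu^{-1/2}$ suggested by Ruelle's prediction [R] for the top Lyapunov exponent.

The paper has a geometric part and a part devoted to estimates. Section 2 contains the topological tools. In Section 3 we derive Theorem 1 from two lemmas, which are proved in Sections 4 and 5. The appendix contains explicit formulas for the eigenvalues needed in Section 5.

## 2. Geometric tools: horseshoes and isolation

We use covering relations in the sense of Zgliczyński and Gidea [ZG]. We combine them with the isolation property of the high modes, following Zgliczyński and Mischaikow [ZM] and Wilczak and Zgliczyński [WZ1, WZ2]. We give proofs because our constants must not depend on the number or the speed of the additional variables, some of which are unstable.

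### 2.1. Covering relations

Let $\alpha$ be a nonconstant affine function on $\mathbb R^3$ and let $\Sigma=\{\alpha=0\}$. An *h-set* is a set $\{|p|\le1,\ |q|\le1\}$, where $(p,q):\Sigma\to\mathbb R^2$ is a homeomorphism.

**Definition 1.** A smooth vector field $F$ on $\mathbb R^3$ with local flow $\varphi$ has a *horseshoe* if there are disjoint h-sets $N_0,N_1$, with charts $(p_i,q_i)$, and a continuous function $\tau:N_0\cup N_1\to(0,\infty)$ such that
$$
P(\xi):=\varphi(\tau(\xi),\xi)\in\Sigma,\qquad D\alpha\,F(P(\xi))>0,
$$
and for all $i,j\in\{0,1\}$:

- **[CR1]** $|q_j\circ P|<1$ on $N_i$;
- **[CR2]** $p_j\circ P<-1$ on one of the edges $\{p_i=\pm1\}$ of $N_i$, and $p_j\circ P>1$ on the other.

The next theorem follows from published results on the system of Michelson [M].

**Theorem 2.** *For some $c>0$ the vector field*
$$
F(\xi)=\big(\xi_2,\ \xi_3,\ c^2-\xi_2-\tfrac12\xi_1^2\big) \tag{4}
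$$
*has a horseshoe.*

**Proof:** Wilczak [W] proved that for a countable set of values $c>0$ there are homoclinic orbits to the equilibria $(\pm c\sqrt2,0,0)$. The eigenvalues there solve $\mu^3+\mu\pm c\sqrt2=0$. So there is one real eigenvalue $\mu_1\ne0$ and a complex pair with real part $-\mu_1/2$.

Shilnikov's theorem [S, T] applies to a homoclinic orbit of a saddle-focus whose real eigenvalue exceeds, in absolute value, the real part of the complex pair. It gives a suspended hyperbolic horseshoe, and hence a hyperbolic periodic orbit with a transverse homoclinic orbit.

Take a plane $\Sigma$ transverse to this periodic orbit. The Smale–Birkhoff construction [GH, Section 5.3] gives a square in local coordinates on $\Sigma$ and two disjoint vertical strips in it. The flow carries each strip across the whole square horizontally and strictly inside it vertically. Straightening the strips by changes of the horizontal coordinate, and extending the charts to $\Sigma$, we obtain $N_0$ and $N_1$. ∎

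From now on $F$ is the field (4) with this horseshoe. By compactness there are $\theta\in(0,\min\tau)$ and $\kappa>0$ such that, for $\xi_0\in N_0\cup N_1$, the solution $\varphi(t,\xi_0)$ exists on $[0,\tau(\xi_0)+\theta]$ and satisfies $D\alpha\,F\ge2\kappa$ for $|t-\tau(\xi_0)|\le\theta$. Let $K$ be a closed ball containing all these arcs in its interior, and put $T=\max\tau+\theta$.

By Gronwall's inequality we can fix $\delta\in(0,1)$ with the following property.

> **(P)** Let $\xi(t)$ be a $C^1$ curve with $\xi(0)=\xi_0\in N_0\cup N_1$, such that $|\xi'-F(\xi)|\le\delta$ while $\xi\in K$. Then it stays in $K$ on $[0,\tau(\xi_0)+\theta]$. On the interval $|t-\tau(\xi_0)|\le\theta$ we have $(\alpha\circ\xi)'\ge\kappa$, and the curve meets $\Sigma$ there at exactly one time $\tilde\tau$. Moreover $|\tilde\tau-\tau(\xi_0)|\le\theta/3$, and the inequalities [CR1], [CR2] hold with $\xi(\tilde\tau)$ in place of $P(\xi_0)$.

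**Definition 2.** A $C^1$ curve $\xi:\mathbb R\to K$ with $|\xi'-F(\xi)|\le\delta$ *follows* $s\in\{0,1\}^{\mathbb Z}$ if there are times $t_j$, with $t_0=0$, such that
$$
\xi(t_j)\in N_{s_j},\qquad |t_{j+1}-t_j-\tau(\xi(t_j))|\le\theta/3\qquad(j\in\mathbb Z).
$$

In particular $2\theta/3\le t_{j+1}-t_j\le T$.

**Lemma 3.** *There is $d>0$ such that if $\xi$ follows $s$, $\xi^*$ follows $s^*$ and $|\xi-\xi^*|<d$ on $[0,nT]$, then $s_j=s_j^*$ for $0\le j<n$.*

**Proof:** Put $M=1+\max_K|F|$ and $C_1=|D\alpha|/\kappa$. We show by induction that $|t_j-t_j^*|\le C_1d$. This is clear for $j=0$. If it holds for some $j<n$, then
$$
|\xi(t_j)-\xi^*(t_j^*)|\le(1+MC_1)d .
$$
For $d$ small, independently of $j$, this gives $s_j=s_j^*$. By uniform continuity of $\tau$ it also gives
$$
|t_j-t_j^*|+|\tau(\xi(t_j))-\tau(\xi^*(t_j^*))|\le\theta/3 .
$$
So both $t_{j+1}$ and $t_{j+1}^*$ lie within $\theta$ of $t_j+\tau(\xi(t_j))$. On that interval $(\alpha\circ\xi)'\ge\kappa$ by (P). Since $\alpha(\xi(t_{j+1}))=0$ and $|\alpha(\xi(t_{j+1}^*))|\le|D\alpha|d$, we get $|t_{j+1}-t^*_{j+1}|\le C_1d$. ∎

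### 2.2. Isolation

Let $Y$ be a finite product of discs $\{|y_l|\le r_l\}$, each in $\mathbb R$ or $\mathbb C$. Consider a Lipschitz system
$$
\xi'=\Phi(\xi,y),\qquad y_l'=G_l(\xi,y),\qquad(\xi,y)\in K\times Y. \tag{5}
$$

**Definition 3.** The coordinate $y_l$ is an *exit* coordinate if $\operatorname{Re}(\bar y_l\,y_l')>0$ whenever $|y_l|=r_l$. It is an *entry* coordinate if this expression is negative whenever $|y_l|=r_l$. In either case we say that $y_l$ has the *isolation property*.

**Theorem 4.** *Assume that $|\Phi(\xi,y)-F(\xi)|\le\delta$ on $K\times Y$ and that every $y_l$ has the isolation property. Then for every $n$-periodic $s$ there is a solution of (5) in $K\times Y$ which follows $s$ and has period $t_n$.*

**Proof:** Extend (5) to the whole space by composing its right-hand side with the radial retractions onto $K$ and onto the discs. The extension is bounded and Lipschitz. The sign of $\operatorname{Re}(\bar y_ly_l')$ is unchanged for $|y_l|\ge r_l$. Therefore an exit coordinate with $|y_l|\ge r_l$ satisfies $|y_l|>r_l$ at all later times. An entry coordinate with $|y_l|\le r_l$ satisfies $|y_l|<r_l$ at all later times.

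For $z\in(N_0\cup N_1)\times Y$ let $\Psi(z)$ be the position of its trajectory at the time $\tilde\tau$ given by (P). The crossing is transverse, so $\Psi$ is continuous.

Write $z_j\in N_{s_j}\times Y$, $j\in\mathbb Z/n\mathbb Z$, as $(a_j,b_j)\in A\times B$. Here $a_j$ consists of $p_{s_j}$ and the exit coordinates, and $b_j$ consists of $q_{s_j}$ and the entry coordinates. Let $\Psi_j^a,\Psi_j^b$ be the corresponding components of $\Psi(z_j)$ in the chart of $N_{s_{j+1}}$. By (P) and the previous paragraph,
$$
\Psi_j^a\notin A\ \text{ if } a_j\in\partial A,\qquad \Psi_j^b\in\operatorname{int}B\ \text{ always}.
$$
Hence the maps
$$
H_h(z_0,\dots,z_{n-1})=\big(\Psi_j^a-h\,a_{j+1},\ h\,\Psi_j^b-b_{j+1}\big)_j,\qquad h\in[0,1],
$$
have no zeros on the boundary of $(A\times B)^n$.

Up to a permutation of components, $H_0$ is the product of the maps $z_j\mapsto(\Psi_j^a,-b_j)$. We deform these further. We evaluate the exit coordinates at time $h\tilde\tau$, with $h$ decreasing from $1$ to $0$. We deform the $p$-component linearly to $\pm p_{s_j}$, with the sign given by [CR2]. On each face of $A\times B$ the component belonging to that face stays nonzero. The deformation ends at a linear isomorphism. So $H_1$ has degree $\pm1$, and it has a zero.

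This zero satisfies $\Psi(z_j)=z_{j+1}$, so it gives a periodic solution of the extended system. Its $\xi$-component stays in $K$ by (P). Its $y$-component stays in $Y$, because an entry coordinate cannot leave its disc and an exit coordinate that leaves cannot return. Thus it solves (5). ∎

## 3. Symbolic dynamics for the shell models

### 3.1. Construction of the isolating set

Put $x=(v_1,\dots,v_6)$. Let $X_g(x)$ denote the first six components of the right-hand side of (3) with $\nu=0$ and $v_n=0$ for $n>6$. The first lemma is proved in Section 4.

**Lemma 5.** *There exist $g^*\in\mathbb R^6$, constants $\omega,\delta_1>0$, affine coordinates $(\xi,y_1,y_2,y_3)$ on $\mathbb R^6$ and a product $Y_0$ of three intervals $\{|y_l|\le r_l\}$ with the following properties. The variable $\xi$ is an invertible affine function of $(v_4,v_5,v_6)$. If $x\in D:=K\times Y_0$ and $|x'-X_{g^*}(x)|\le\delta_1$, then*
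$$
|\omega^{-1}\xi'-F(\xi)|\le\delta,
$$
*and the exit inequality holds for $y_2$ and the entry inequality holds for $y_1$ and $y_3$.*

The second lemma is proved in Section 5. In it, derivatives are taken along the vector field (3).

**Lemma 6.** *Assume $\Delta(\lambda,\varepsilon)\ne0$. Let $D\subset\mathbb R^6$ be compact and let $\Gamma>0$. There are constants $w_0\ge1$ and $C$ with the following property. Let*
$$
0<\nu\le1,\quad w\ge w_0,\quad g_9=k_9^2w,\quad |g_n|\le\Gamma\ \ (n\neq9),\quad g_n=0\ \ (n>11),
$$
*and put $\rho=\nu/\sqrt w$. Then on the space of $U=(v_7,v_8,v_{10},v_{11})$ there are affine coordinates $(z_+,z_-,z_c)\in\mathbb R\times\mathbb R\times\mathbb C$, depending smoothly on $x$ near $D$, such that on the set*
$$
W=\big\{x\in D,\ \ |z_+|,|z_-|,|z_c|\le\rho,\ \ |v_9-w/\nu|\le\rho,\ \ |v_n|\le\rho e^{-n^2}\ (n\ge12)\big\}
$$

1. *$|x'-X_g(x)|\le C\nu$;*
2. *each of the coordinates $z_+$, $z_-$, $z_c$, $v_9-w/\nu$ and $v_n$, $n\ge12$, has the isolation property.*

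### 3.2. Proof of Theorem 1

Take $g^*,\omega,\delta_1,D$ from Lemma 5, and apply Lemma 6 with $\Gamma=|g^*|+\delta_1+1$. Let $\mathcal G$ be the set defined by
$$
|(g_1,\dots,g_6)-g^*|<\delta_1/2,\qquad |g_7|,|g_8|,|g_{10}|,|g_{11}|<1,\qquad g_9>k_9^2w_0 .
$$
Put $\nu_0=\min(1,\delta_1/(2C))$ and $T_0=T/\omega$. Let $S_i$ be the set $N_i$ written in the variables $(v_4,v_5,v_6)$. Fix $g\in\mathcal G$ and $\nu\in(0,\nu_0]$. Then $|x'-X_{g^*}(x)|\le\delta_1$ on $W$, so Lemma 5 applies there.

Consider the Galerkin truncation to $N\ge11$ shells. In the coordinates of the two lemmas, the set $W\cap\{v_n=0,\ n>N\}$ has the form $K\times Y$. The truncated field is smooth near this set. Its components agree there with the first $N$ components of the full field. After the change of time $t\mapsto\omega t$, all assumptions of Theorem 4 hold. So every periodic sequence is followed, in the rescaled time, by a periodic solution of the truncation lying in $W$.

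The set $W$ is compact in every norm $(\sum k_n^{2m}v_n^2)^{1/2}$, and the vector field (3) is continuous from $W$ to $\ell^2$. By the Arzelà–Ascoli theorem, a subsequence of our solutions converges as $N\to\infty$, locally uniformly in time, to a solution of (3) in $W$. We may assume that each $t_j$ converges as well. The conditions in Definition 2 are closed, so the limit is a periodic solution following the same sequence. Approximating an arbitrary $s$ by periodic sequences, we obtain in the same way a full trajectory in $W$ following $s$.

Let $\mathcal A$ be the union of all full trajectories contained in $W$. It is invariant, and it is compact by the same argument. This proves assertion 1.

Now consider the $2^n$ periodic solutions given by the $n$-periodic sequences. By Lemma 3, the $\xi$-components of any two of them are at distance at least $d$ at some time in $[0,nT_0]$. Since $\xi$ is an affine function of $v$, these solutions are $(nT_0,d')$-separated in $\ell^2$, with $d'>0$ independent of $n$. This proves assertion 2.

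Finally, $|\xi'|\le\omega M$, where $M=1+\max_K|F|$. If two of these solutions are time shifts of each other, the shift is therefore at least $d/(\omega M)$ in absolute value. Their periods are at most $nT_0$, so one orbit carries at most $nTM/d$ of them. This proves assertion 3, with $c_0=\min\{2\theta/(3\omega),\,d/(TM)\}$.

For a fixed truncation the proof is the same, without the limit $N\to\infty$. ∎

## 4. The first six shells

In this section we prove Lemma 5.

### 4.1. The Michelson system inside a forced gyrostat

Consider the system
$$
\zeta_1'=\zeta_2(\zeta_3-2)+a_1,\qquad \zeta_2'=-\zeta_1\zeta_3+a_2,\qquad \zeta_3'=-\zeta_1\zeta_2+a_3, \tag{6}
$$
where $a\in\mathbb R^3$ is a parameter. We obtain (4) from it by the usual rescaling near a nilpotent triple zero eigenvalue, see [DIK, IR].

For small $\omega>0$ put $\beta=\sqrt{2+\omega^2}$ and $\zeta^0=(1,\beta,1)$. Let $J$ be the Jacobian matrix of (6) at $\zeta^0$, and define $R$ by
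$$
J=\begin{pmatrix}0&-1&\beta\\-1&0&-1\\-\beta&-1&0\end{pmatrix},\qquad
R=\begin{pmatrix}1&0&0\\0&-1&\beta\\1-\beta^2&-\beta&1\end{pmatrix}.
$$
The rows of $R$ are $r,rJ,rJ^2$, where $r=(1,0,0)$. We have $\det R=\beta^2-1\ge1$ and $rJ^3=-\omega^2rJ$.

Choose $a$ so that the value of the field (6) at $\zeta^0$ is $R^{-1}(0,0,c^2\omega^6/\sqrt8)^T$. In the variable $\chi=R(\zeta-\zeta^0)$ the system becomes
$$
\chi'=\big(\chi_2,\ \chi_3,\ -\omega^2\chi_2+c^2\omega^6/\sqrt8\big)+R\,Q(R^{-1}\chi),
$$
where $Q(\zeta)=(\zeta_2\zeta_3,-\zeta_1\zeta_3,-\zeta_1\zeta_2)$.

At $\omega=0$ the first column of $R^{-1}$ is $(1,-\sqrt2,-1)$. The value of $Q$ on it is $(\sqrt2,1,\sqrt2)$, and the last row of $R$ is $(-1,-\sqrt2,1)$. So at $\omega=0$ the coefficient of $\chi_1^2$ in the third equation is $-\sqrt2$.

Define $\xi$ by
$$
\chi=(\omega^3\xi_1,\ \omega^4\xi_2,\ \omega^5\xi_3)/\sqrt8 .
$$
For $\xi\in K$ the term $RQ(R^{-1}\chi)$ is $O(\omega^6)$, and its third component equals $-\sqrt2\,\omega^6\xi_1^2/8+O(\omega^7)$. Therefore
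$$
\omega^{-1}\xi'=F(\xi)+O(\omega)\qquad\text{on }K. \tag{7}
$$
We fix $\omega$ so small that the error in (7) is at most $\delta/3$. This also fixes $a$.

### 4.2. The gyrostat inside the six-shell system

The equations $x'=X_g(x)$ read
$$
\begin{aligned}
v_1'&=k_1v_2v_3+g_1,\\
v_2'&=k_2v_3v_4-\varepsilon k_1v_1v_3+g_2,\\
v_3'&=k_3v_4v_5-\varepsilon k_2v_2v_4-\varepsilon'k_1v_1v_2+g_3,\\
v_4'&=k_4v_5v_6-\varepsilon k_3v_3v_5-\varepsilon'k_2v_2v_3+g_4,\\
v_5'&=-\varepsilon k_4v_4v_6-\varepsilon'k_3v_3v_4+g_5,\\
v_6'&=-\varepsilon'k_4v_4v_5+g_6 .
\end{aligned}
$$
Put
$$
b=\frac{2\sqrt\varepsilon}{k_3(\varepsilon'+\varepsilon^2)},\qquad
\zeta=k_4\Big(\sqrt{\varepsilon\varepsilon'}\,v_4,\ \sqrt{\varepsilon'}\,v_5,\ \sqrt\varepsilon\,\Big(v_6+\frac{\varepsilon'b}{\varepsilon\lambda}\Big)\Big).
$$
If $v_2=v_3=b$, the last three equations become (6), with
$$
a=k_4\big(\sqrt{\varepsilon\varepsilon'}\,(g_4-\varepsilon'k_2b^2),\ \sqrt{\varepsilon'}\,g_5,\ \sqrt\varepsilon\,g_6\big).
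$$
We choose $g_4^*,g_5^*,g_6^*$ so that $a$ has the value fixed above. The variable $\xi$ is now an invertible affine function of $(v_4,v_5,v_6)$.

It remains to keep $v_2$ and $v_3$ close to $b$. For a large number $L$ set
$$
g_1^*=-k_1b^2,\qquad g_2^*=\varepsilon k_1Lb,\qquad g_3^*=\varepsilon'k_1Lb .
$$
Introduce coordinates by
$$
v_1=L(1+y_1),\qquad v_2=b(1-y_1)+\tilde v_2,\qquad v_3=b(1-y_1)+\tilde v_3,
$$
$$
y_2=\sqrt{\varepsilon'}\,\tilde v_2-\sqrt\varepsilon\,\tilde v_3,\qquad y_3=\sqrt{\varepsilon'}\,\tilde v_2+\sqrt\varepsilon\,\tilde v_3,
$$
and let $Y_0=\{|y_1|\le L^{-1/3},\ |y_2|,|y_3|\le L^{-1/2}\}$.

The following estimates hold on $D=K\times Y_0$, with constants independent of $L$. First,
$$
y_1'=\frac{k_1}{L}(v_2v_3-b^2)=\frac{k_1}{L}\big(-2b^2y_1+O(L^{-1/2})\big).
$$
Next, for $i=2,3$,
$$
v_1v_i-Lb=L(\tilde v_i+y_1\tilde v_i-by_1^2)=L\tilde v_i+O(L^{1/3}).
$$
Hence $\tilde v_2'=-\varepsilon k_1L\tilde v_3+O(L^{1/3})$ and $\tilde v_3'=-\varepsilon'k_1L\tilde v_2+O(L^{1/3})$. Equivalently,
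$$
y_2'=\sqrt{\varepsilon\varepsilon'}\,k_1Ly_2+O(L^{1/3}),\qquad y_3'=-\sqrt{\varepsilon\varepsilon'}\,k_1Ly_3+O(L^{1/3}).
$$
On the faces $|y_2|=L^{-1/2}$ and $|y_3|=L^{-1/2}$ the leading terms have size $L^{1/2}$. So for large $L$ the coordinate $y_2$ is an exit coordinate, and $y_1,y_3$ are entry coordinates.

Finally, $v_2,v_3=b+O(L^{-1/3})$. Together with (7) this gives $|\omega^{-1}\xi'-F(\xi)|\le2\delta/3$ for large $L$. We fix such an $L$. The sign conditions are strict and $D$ is compact, so the required inequalities survive any sufficiently small perturbation of $x'$. This gives $\delta_1$ and proves Lemma 5. ∎

## 5. The isolation property for the remaining shells

In this section we prove Lemma 6. Put $\eta=\nu/w$, so that
$$
\eta\le\rho\le\nu\le1,\qquad \rho^2=\nu\eta,\qquad \rho/\nu=w^{-1/2}. \tag{8}
$$
The constants in $O(\cdot)$ depend only on $\lambda,\varepsilon,D,\Gamma$. In particular they do not depend on $\nu$, $w$ or $n$.

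### 5.1. The four neighbours of the ninth shell

By (3), the column vector $U=(v_7,v_8,v_{10},v_{11})$ satisfies
$$
U'=(v_9B_0+v_6B_1-\nu A_0)U+h(x)+\mathcal R. \tag{9}
$$
Here $A_0=\operatorname{diag}(k_7^2,k_8^2,k_{10}^2,k_{11}^2)$,
$$
B_0=\begin{pmatrix}0&k_7&0&0\\-\varepsilon k_7&0&k_8&0\\0&-\varepsilon'k_8&0&-\varepsilon k_9\\0&0&-\varepsilon'k_9&0\end{pmatrix},\qquad
B_1=\begin{pmatrix}0&-\varepsilon k_6&0&0\\-\varepsilon'k_6&0&0&0\\0&0&0&0\\0&0&0&0\end{pmatrix},
$$
and
$$
h(x)=(g_7-\varepsilon'k_5v_5v_6,\ g_8,\ g_{10},\ g_{11}),\qquad
\mathcal R=(0,\ 0,\ k_{10}v_{11}v_{12},\ k_{11}v_{12}v_{13}-\varepsilon k_{10}v_{10}v_{12}).
$$

The following lemma is proved in the appendix.

**Lemma 7.** *Assume $\Delta(\lambda,\varepsilon)\ne0$. For real $\sigma=(\sigma_1,\sigma_2)$ near zero, the matrix $\mathcal M(\sigma)=B_0+\sigma_1B_1-\sigma_2A_0$ has four simple nonzero eigenvalues $\mu_+,\mu_-,\mu_c,\bar\mu_c$. They satisfy $\mu_+>0>\mu_-$ and*
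$$
\operatorname{Re}\mu_c=\sigma_2\big(\gamma+O(|\sigma|)\big),\qquad\gamma\ne0 .
$$

Let $S(\sigma)$ be a matrix of eigenvectors depending analytically on $\sigma$, with two real columns and two complex conjugate ones. We use it at
$$
\sigma=(\eta v_6,\eta\nu),
$$
which is small when $w$ is large.

The pair $\mu_c,\bar\mu_c$ will be isolated only at a rate of order $\nu$. For this reason we subtract two terms of the response of $U$ to the first six shells. Define
$$
U_1=-B_0^{-1}h,\qquad U_2=B_0^{-1}\big(DU_1\,X_g-v_6B_1U_1\big).
$$
These are polynomials in $x$ with bounded coefficients. The coordinates of Lemma 6 are
$$
\tilde U=U-\eta U_1(x)-\eta^2U_2(x),\qquad z=(z_+,z_-,z_c,\bar z_c)=S(\sigma)^{-1}\tilde U .
$$

On $W$ we have $U=O(\rho)$ by (8). The difference $x'-X_g(x)$ consists of the viscous terms and of multiples of $v_6v_7$, $v_5v_7$ and $v_7v_8$. It is therefore $O(\nu)$, which proves assertion 1. In particular $x'=O(1)$.

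On $W$ both $\mathcal R$ and $(v_9-\eta^{-1})B_0U$ are $O(\rho^2)$. So (9) takes the form
$$
U'=\eta^{-1}\mathcal M(\sigma)U+h+O(\rho^2).
$$
By the definition of $U_1$ and $U_2$,
$$
\eta^{-1}\mathcal M(\sigma)(\eta U_1+\eta^2U_2)+h=\eta\,DU_1X_g+O(\nu\eta).
$$
By assertion 1,
$$
(\eta U_1+\eta^2U_2)'=\eta\,DU_1X_g+O(\nu\eta).
$$
Since $\nu\eta=\rho^2$, we obtain $\tilde U'=\eta^{-1}\mathcal M(\sigma)\tilde U+O(\rho^2)$. Moreover $\sigma'=O(\eta)$, so differentiating $S(\sigma)^{-1}$ contributes only $O(\eta\rho)=O(\rho^2)$. Thus
$$
z_l'=\eta^{-1}\mu_l(\sigma)z_l+O(\rho^2),\qquad l\in\{+,-,c\}.
$$

On the faces $|z_\pm|=\rho$ this gives
$$
z_\pm z_\pm'=\eta^{-1}\rho^2\big(\mu_\pm(0)+O(\eta)\big).
$$
On the face $|z_c|=\rho$, Lemma 7 and (8) give
$$
\operatorname{Re}(\bar z_cz_c')=\nu\rho^2\big(\gamma+O(\eta)\big)+O(\rho^3)=\nu\rho^2\big(\gamma+O(w^{-1/2})\big).
$$
So $z_+,z_-,z_c$ have the isolation property once $w$ is large.

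### 5.2. The ninth shell and the tail

The nonlinear terms in the equation for $v_9$ are products of two components of $U$. Since $g_9=k_9^2w$, on the face $|v_9-w/\nu|=\rho$ we have
$$
(v_9-w/\nu)\,v_9'=-\nu k_9^2\rho^2+O(\rho^3)=-\nu\rho^2\big(k_9^2+O(w^{-1/2})\big).
$$
This is negative for large $w$.

Now let $n\ge12$. The $n$-th equation involves only shells $j\ge10$. On $W$ they satisfy $v_j=O(\rho e^{-j^2})$. Because
$$
(n-1)^2+(n-2)^2=n^2+(n-3)^2-4\ge n^2-4,
$$
the nonlinear terms are $O(k_n\rho^2e^{-n^2})$. On the face $|v_n|=\rho e^{-n^2}$ we get
$$
v_nv_n'=-\nu k_n\rho^2e^{-2n^2}\big(k_n+O(w^{-1/2})\big).
$$
For large $w$ this is negative for all $n\ge12$ at once. This proves Lemma 6. ∎

## Appendix A. Explicit formulas for the eigenvalues

Here we prove Lemma 7. The matrix $\mathcal M(\sigma)$ is tridiagonal. The products of its opposite off-diagonal entries are
$$
e_1=-(k_7-\varepsilon k_6\sigma_1)(\varepsilon k_7+\varepsilon'k_6\sigma_1),\qquad e_2=-\varepsilon'k_8^2,\qquad e_3=\varepsilon\varepsilon'k_9^2 .
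$$
Let $\alpha_1,\dots,\alpha_4$ be the diagonal entries of $A_0$, and put $d_i=\mu+\sigma_2\alpha_i$ and $E=e_1+e_2+e_3$. Then
$$
\det(\mu-\mathcal M)=d_1d_2d_3d_4-e_1d_3d_4-e_2d_1d_4-e_3d_1d_2+e_1e_3. \tag{A.1}
$$

For $\sigma_2=0$ this polynomial is $\mu^4-E\mu^2+e_1e_3$, and $e_1e_3<0$ for small $\sigma_1$. Hence it has two nonzero real roots of opposite signs and two roots $\pm i\sqrt\varkappa$, where $\varkappa$ is the positive solution of
$$
\varkappa^2+E\varkappa+e_1e_3=0 .
$$
All four roots are simple, so they depend analytically on $\sigma$. Since $\operatorname{Re}\mu_c(\sigma_1,0)=0$, we have $\operatorname{Re}\mu_c=\sigma_2(\gamma+O(|\sigma|))$ with $\gamma=\operatorname{Re}\partial_{\sigma_2}\mu_c(0)$.

At $\sigma=0$ the derivatives of (A.1) with respect to $\mu$ and $\sigma_2$ are $\mu(4\mu^2-2E)$ and $\mu(\mu^2+\varkappa_*)\sum_i\alpha_i$, where
$$
\varkappa_*=-\frac{e_1(\alpha_3+\alpha_4)+e_2(\alpha_1+\alpha_4)+e_3(\alpha_1+\alpha_2)}{\alpha_1+\alpha_2+\alpha_3+\alpha_4}.
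$$
Therefore
$$
\gamma=\frac{(\varkappa_*-\varkappa)\sum_i\alpha_i}{2(2\varkappa+E)},\qquad 2\varkappa+E=\sqrt{E^2-4e_1e_3}>0 .
$$
So $\gamma\ne0$ whenever $\varkappa_*$ is not a root of the quadratic equation for $\varkappa$.

In units of $k_7^2$ we have $(e_1,e_2,e_3)=(-\varepsilon,-\varepsilon'\lambda^2,\varepsilon\varepsilon'\lambda^4)$ and $(\alpha_1,\dots,\alpha_4)=(1,\lambda^2,\lambda^6,\lambda^8)$. The last condition then reads $\Delta\neq0$, where
$$
\begin{aligned}
\Delta(\lambda,\varepsilon)&=\varkappa_*^2+(\varepsilon\varepsilon'\lambda^4-\varepsilon'\lambda^2-\varepsilon)\varkappa_*-\varepsilon^2\varepsilon'\lambda^4,\\
\varkappa_*&=\frac{\varepsilon\lambda^6(1+\lambda^2)+\varepsilon'\lambda^2(1+\lambda^8)-\varepsilon\varepsilon'\lambda^4(1+\lambda^2)}{(1+\lambda^2)(1+\lambda^6)} .
\end{aligned} \tag{A.2}
$$
This proves Lemma 7. ∎

For $\lambda=2$ and $\varepsilon=1/2$ we find $\varkappa_*=654/325>2$, and so $\Delta=\varkappa_*^2+\tfrac32\varkappa_*-2>5$.
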